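\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Density expansions for the correlated Stein--Stein model:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuschel, Friz, Jacquier and Violante obtained the tail expansion of the
log-price density in the correlated Stein--Stein model from a small noise theory
for hypoelliptic diffusions. We give a short proof based on It\^{o}'s formula and
the Cameron--Martin theorem. The log-price is exactly the square of one Gaussian
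variable plus an independent remainder with a lighter right tail, and the
expansion follows by convolution. We obtain the same constants and error term,
and the argument covers positive correlation as well.
\end{abstract}

\section{Introduction}

Given Brownian motions $W^{1},W^{2}$ with correlation $\rho$, the Stein--Stein
model \cite{StSt,SZ} for the log-price $Y$ and its volatility $Z$ reads
\begin{equation}
\begin{aligned}
dY&=-\tfrac12 Z^{2}\,dt+Z\,dW^{1}, & Y_{0}&=0,\\
dZ&=(a+bZ)\,dt+c\,dW^{2}, & Z_{0}&=\sigma_{0}.
\end{aligned}
\label{SDE}
\end{equation}
Fix a maturity $T>0$. The main result of Deuschel, Friz, Jacquier and Violante
\cite{DFJV2} is that, for $a,\sigma_{0}\geq0$, $b\leq0$, $c>0$ and
$-1<\rho\leq0$, the density of $Y_{T}$ satisfies
\begin{equation}
f(y)=e^{-c_{1}y}e^{c_{2}\sqrt{y}}\,y^{-1/2}\left(c_{0}+O(y^{-1/2})\right)
\quad\text{as }y\uparrow\infty,
\label{expansion}
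\end{equation}
with explicit $c_{1},c_{2}$ and some $c_{0}>0$. This is equivalent to an
expansion of the price density $s^{-1}f(\log s)$, and it is the input needed for
large strike asymptotics of implied volatility \cite{GuSt,GaoLee}.

The case $\rho=0$ is due to Gulisashvili and Stein \cite{GuSt}, who left the
correlated case open.\footnote{The error term printed in \cite{GuSt} is
$O(y^{-1/4})$.} They write the price density as a mixture of lognormal densities
over the law of $\int_{0}^{T}Z^{2}dt$, which requires $\rho=0$. Gulisashvili,
Viens and Zhang \cite{GVZ} extended this to general Gaussian volatility, again
without correlation, by means of the Karhunen--Lo\`{e}ve expansion. When $a=0$,
the pair $(Y,Z^{2})$ is a Heston model, and the saddle point analysis of
\cite{FGGS} applies. For the full statement, the only earlier proof we know is
that of \cite{DFJV2}. It rests on the small noise density expansion of
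\cite{DFJV1}, hence on Malliavin calculus and the Laplace method on Wiener
space. To apply that expansion one must localize the coefficients, classify the
solutions of a Hamiltonian boundary value problem, select those of least energy,
and verify that they are non-degenerate and non-focal.

The present paper replaces all of this by the exact identity
\begin{equation}
Y_{T}=G^{2}+R,\qquad G\text{ Gaussian},\quad R\text{ independent of }G.
\label{split}
\end{equation}
A shift of the Brownian path proves (\ref{split}), a supermartingale shows that
$R$ has more exponential moments than $G^{2}$, and conditioning turns this into a
bound on the density of $R$. All three factors in front of the bracket in
(\ref{expansion}) are then read off from the density of $G^{2}$. We need no
large deviations, Malliavin calculus, spectral theory or transform inversion, and
the sign conditions on $a,b,\sigma_{0},\rho$ play no role. The argument does use
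the Gaussian nature of $Z$. It says nothing about the general small noise
theorem, which is proved in \cite{DFJV1} and only recalled in \cite{DFJV2}.

Several ingredients are borrowed. The ODEs (\ref{ODE}) below are the Hamiltonian
ODEs of \cite{DFJV2}, and we shift along the optimal control found there,
although we never use its optimality. Shifting along an extremal is also how the
Laplace method begins \cite{BA}. That the tail of a Gaussian quadratic form can
be found by convolving its leading square with the rest is an idea of Zolotarev
\cite{Zo}, developed by Hoeffding \cite{Ho} and Beran \cite{Be}, and applied to
integrated variance in \cite{GVZ}; proposition \ref{PropTail} is a version of it.
Riccati equations and their supersolutions are standard tools for moment bounds
(e.g.\ \cite{LM,FGGS}), and conditioning on the volatility noise in a correlated
model is used in \cite{RT}. What we add is the splitting (\ref{split}) of the
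correlated log-price itself, and a way to control $R$ without diagonalizing it.

\section{The main result}

Throughout, $a,b,\sigma_{0}\in\R$, $c>0$, $T>0$ and $-1<\rho<1$. For $p\in\R$ set
\[
\tilde b_{p}:=b+\rho cp,\qquad \chi_{p}^{2}:=c^{2}p(p-1)-\tilde b_{p}^{2}.
\]
Differentiation shows that the linear system
\begin{equation}
\dot z=\tilde b_{p}z+c^{2}q,\qquad \dot q=-p(p-1)z-\tilde b_{p}q,\qquad z_{0}=0,
\label{ODE}
\end{equation}
is solved by\footnote{If $\chi_{p}^{2}<0$ then $\chi_{p}$ is imaginary. Both
$\cos(\chi t)$ and $\sin(\chi t)/\chi$ are power series in $\chi^{2}$ with real
coefficients, so these expressions are real and continuous in $p$, also at
$\chi_{p}=0$.}
\begin{equation}
z_{t}=q_{0}c^{2}\,\frac{\sin(\chi_{p}t)}{\chi_{p}},\qquad
q_{t}=q_{0}\Big(\cos(\chi_{p}t)-\tilde b_{p}\frac{\sin(\chi_{p}t)}{\chi_{p}}\Big).
\label{zq}
\end{equation}
We now fix $p$ and $q_{0}>0$.

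\paragraph{Choice of $p$.}
We have $\chi_{1}^{2}\leq0$, and $\chi_{p}^{2}\to\infty$ as $p\to\infty$. The
ratio $q_{T}/q_{0}$ equals $e^{-\tilde b_{1}T}>0$ at $p=1$, and it equals $-1$ at
the first $p>1$ for which $\chi_{p}^{2}=\pi^{2}/T^{2}$. It therefore vanishes in
between. Let $p$ be its smallest zero in $(1,\infty)$. Then
\begin{equation}
q_{T}=0,\qquad \chi_{p}^{2}<\pi^{2}/T^{2},\qquad\text{and hence}\quad z_{T}>0.
\label{pchoice}
\end{equation}

\paragraph{Choice of $q_{0}$.}
The integral below is a positive multiple of $q_{0}^{2}$, because its integrand
is $(1-\rho^{2})p^{2}z^{2}+(\rho pz+cq)^{2}$. Choose $q_{0}>0$ so that
\begin{equation}
\int_{0}^{T}\left(p^{2}z^{2}+2\rho cp\,zq+c^{2}q^{2}\right)dt=2p.
\label{norm1}
\end{equation}
By (\ref{ODE}), $\frac{d}{dt}(zq)=c^{2}q^{2}-p(p-1)z^{2}$, and this has integral
zero since $z_{0}=q_{T}=0$. Subtracting it from the integrand of (\ref{norm1})
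and dividing by $2p$, we get
\begin{equation}
\int_{0}^{T}\left((p-\tfrac12)z^{2}+\rho c\,zq\right)dt=1.
\label{norm2}
\end{equation}

\begin{theorem}
\label{ThmMain}\textbf{(Stein--Stein tail)} The log-price $Y_{T}$ in (\ref{SDE})
has a continuous density $f$, which satisfies (\ref{expansion}) with some
$c_{0}>0$ and
\[
c_{1}=p,\qquad c_{2}=|m|,\qquad\text{where}\quad
m:=q_{0}\sigma_{0}+a\int_{0}^{T}q_{t}\,dt.
\]
\end{theorem}

The proof occupies sections \ref{SecTail} and \ref{SecSS}. In section
\ref{SecComp} we check that these constants are the ones given in \cite{DFJV2}.

\section{Tail asymptotics\label{SecTail}}

We first show why a splitting of the form (\ref{split}) is enough. The Gaussian
law with mean $m/(2p)$ and variance $1/(2p)$ has density
\begin{equation}
\gamma(x)=\kappa\,e^{-px^{2}+mx},\qquad \kappa:=\sqrt{p/\pi}\;e^{-m^{2}/(4p)}.
\label{gamma}
\end{equation}

\begin{proposition}
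\label{PropTail}Let $G$ and $R$ be independent, with densities $\gamma$ and $g$.
Assume that $g(w)$ and $e^{vw}g(w)$ are bounded on $\R$, for some $v>p$. Then
$G^{2}+R$ has a continuous density $f$, and
\begin{equation}
f(y)=\kappa\,e^{-py}\,\frac{\cosh(m\sqrt y)}{\sqrt y}
\left(\E[e^{pR}]+O(y^{-1/2})\right)\quad\text{as }y\uparrow\infty.
\label{cosh}
\end{equation}
\end{proposition}

\begin{proof}
The density of $G^{2}$ at $x>0$ is $\kappa e^{-px}k(x)$, where
$k(x):=x^{-1/2}\cosh(m\sqrt x)$. Its convolution with the bounded function $g$ is
continuous, and equals
\[
f(y)=\kappa\,e^{-py}\int_{-\infty}^{y}k(y-w)\,e^{pw}g(w)\,dw.
\]
By assumption $e^{pw}g(w)=O(e^{-\delta|w|})$ on $\R$, with $\delta:=\min(p,v-p)$.

Consider first $|w|\leq y/2$. Since $(\log k)'(x)=O(x^{-1/2})$ for $x\geq1$, there
is a constant $C$ such that, for all large $y$,
\[
\left|\frac{k(y-w)}{k(y)}-1\right|\leq e^{C|w|/\sqrt y}-1
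\leq\frac{C|w|}{\sqrt y}\,e^{\delta|w|/2}.
\]
This range therefore contributes $k(y)\left(\E[e^{pR}]+O(y^{-1/2})\right)$ to the
integral.

If $|w|>y/2$, then $y-w<3|w|$, so that $|w|\geq y/4+(y-w)/6$. This range
contributes at most a constant times
$e^{-\delta y/4}\int_{0}^{\infty}k(x)e^{-\delta x/6}dx$. The last integral is
finite and $k(y)\geq y^{-1/2}$, so the contribution is absorbed in the error term.
\end{proof}

\section{Application to the Stein--Stein model\label{SecSS}}

\subsection{Splitting off a square}

Define
\[
\xi:=\int_{0}^{T}pz\,dW^{1}+\int_{0}^{T}cq\,dW^{2},\qquad
G:=\frac{\xi+m}{2p},\qquad R:=Y_{T}-G^{2},\qquad U:=Z_{T}-z_{T}G.
\]
By (\ref{norm1}), $\xi$ is a centred Gaussian variable of variance $2p$. Thus $G$
has the density $\gamma$ of (\ref{gamma}).

Write $W=(W^{1},W^{2})$ and $h_{t}:=\E[\xi W_{t}]$, so that
\[
\dot h^{1}=pz+\rho cq,\qquad \dot h^{2}=\rho pz+cq.
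\]
The Cameron--Martin theorem \cite[Ch.~VIII]{RY} states that, for every bounded
measurable functional $F$ and every $\lambda\in\R$,
\begin{equation}
\E\big[F(W)\,e^{\lambda\xi}\big]=\E[F(W+\lambda h)]\;\E\big[e^{\lambda\xi}\big].
\label{CM}
\end{equation}
It\^{o} integrals are preserved by an equivalent change of measure, so they are
evaluated at $W+\lambda h$ by shifting the integrand and replacing $dW$ by
$dW+\lambda\dot h\,dt$.

\begin{lemma}
\label{LemSplit}$G$ is independent of the pair $(R,U)$.
\end{lemma}

\begin{proof}
The second equation of (\ref{ODE}) reads $\dot q+bq=-p(\dot h^{1}-z)$. Hence
\[
d(qZ)=aq\,dt-p(\dot h^{1}-z)Z\,dt+cq\,dW^{2}.
\]
Integrating and using $q_{T}=0$, we find
$p\int_{0}^{T}(\dot h^{1}-z)Z\,dt=m+\int_{0}^{T}cq\,dW^{2}$, that is,
\begin{equation}
\int_{0}^{T}z\,dW^{1}+\int_{0}^{T}(\dot h^{1}-z)Z\,dt=2G.
\label{linear}
\end{equation}

Now replace $W$ by $W+\lambda h$. By (\ref{norm1}), $\xi$ becomes
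$\xi+2p\lambda$, so $G$ becomes $G+\lambda$. The first equation of (\ref{ODE})
reads $\dot z=bz+c\dot h^{2}$, so $Z$ becomes $Z+\lambda z$. Consequently $Y_{T}$
becomes
\[
\int_{0}^{T}(Z+\lambda z)(dW^{1}+\lambda\dot h^{1}dt)
-\frac12\int_{0}^{T}(Z+\lambda z)^{2}dt=Y_{T}+2\lambda G+\lambda^{2},
\]
where the coefficient of $\lambda$ is (\ref{linear}) and that of $\lambda^{2}$ is
(\ref{norm2}). It follows that $R$ and $U$ are almost surely unchanged. For any
event $E\in\sigma(R,U)$, formula (\ref{CM}) then gives
$\E[1_{E}\,e^{\lambda\xi}]=\mathbb{P}(E)\,\E[e^{\lambda\xi}]$ for all $\lambda$.
By uniqueness of Laplace transforms, $\xi$ is independent of $E$.
\end{proof}

\subsection{Checking the assumption on the remainder}

\begin{lemma}
\label{LemMoment}There exists $u>p$ such that $\E[e^{uR}]<\infty$.
\end{lemma}

\begin{remark}
For $u>p$, the factor $e^{uG^{2}}$ makes $\E[e^{uY_{T}}]$ infinite. We restore
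finiteness with a Gaussian weight in $Z_{T}=U+z_{T}G$. Such a weight confines $G$,
but it cannot hide a divergence caused by $R$.
\end{remark}

\begin{proof}
By (\ref{pchoice}) and continuity, there are $u>p$ and $0<\omega<\pi/T$ with
$\chi_{u}^{2}<\omega^{2}$. Define a smooth function $A$ on $[0,T]$ by
\[
c^{2}A_{t}+\tilde b_{u}=-\omega\tan\big(\omega(t-T/2)\big).
\]
Then $c^{2}\dot A+(c^{2}A+\tilde b_{u})^{2}=-\omega^{2}$, or equivalently
\[
\dot A+c^{2}A^{2}+2\tilde b_{u}A+u(u-1)=(\chi_{u}^{2}-\omega^{2})/c^{2}<0.
\]
Let $N_{t}:=\exp(uY_{t}+\frac12A_{t}Z_{t}^{2})$. By It\^{o}'s formula, the drift of
$dN/N$ is
\[
\tfrac12\big(\dot A+c^{2}A^{2}+2\tilde b_{u}A+u(u-1)\big)Z^{2}+aAZ+\tfrac12c^{2}A.
\]
The coefficient of $Z^{2}$ is a negative constant and $A$ is bounded, so this
drift is at most some constant $K$. Thus $e^{-Kt}N_{t}$ is a positive local
supermartingale, and $\E[N_{T}]\leq e^{KT}N_{0}<\infty$ by Fatou's lemma.

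Since $u>p$, we have $\eta:=\inf_{x}e^{ux^{2}}\gamma(x)>0$. Lemma \ref{LemSplit}
allows us to integrate out $G$:
\[
\E[N_{T}]
=\E\Big[e^{uR}\int_{\R}e^{ux^{2}}\gamma(x)\,e^{\frac12A_{T}(U+z_{T}x)^{2}}dx\Big]
\geq\E[e^{uR}]\;\frac{\eta}{z_{T}}\int_{\R}e^{\frac12A_{T}x^{2}}dx.
\]
The factor multiplying $\E[e^{uR}]$ is strictly positive, so
$\E[e^{uR}]<\infty$.
\end{proof}

\begin{lemma}
\label{LemDensity}With $u$ as in lemma \ref{LemMoment}, $R$ has a density $g$ such
that $e^{vw}g(w)$ is bounded on $\R$ for each $v\in[0,u)$.
\end{lemma}

\begin{proof}
Write $W^{1}=\rho W^{2}+\bar\rho B$, where $\bar\rho=\sqrt{1-\rho^{2}}$ and $B$ is
a Brownian motion independent of $W^{2}$. Both $Z$ and
$R-\bar\rho\int_{0}^{T}Z\,dB$ are measurable with respect to
$\mathcal{G}:=\sigma(W^{2},\int_{0}^{T}z\,dB)$. Given $W^{2}$, the pair
$(\int_{0}^{T}Z\,dB,\int_{0}^{T}z\,dB)$ is Gaussian, and its covariance is the Gram
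matrix of $Z,z$ in $L^{2}[0,T]$. Given $\mathcal{G}$, therefore, $R$ is Gaussian
with some mean $M$ and with variance
\[
V=\bar\rho^{2}\left(\|Z\|^{2}-\langle Z,z\rangle^{2}/\|z\|^{2}\right).
\]

All negative moments of $V$ are finite. Indeed, let $\varphi_{1},\dots,\varphi_{n}$
be orthonormal and orthogonal to $z$. Bessel's inequality gives
$V\geq\bar\rho^{2}\sum_{i}\langle Z,\varphi_{i}\rangle^{2}$. The Gaussian vector
$(\langle Z,\varphi_{i}\rangle)_{i\leq n}$ has a bounded density on $\R^{n}$,
because
\[
\mathrm{Var}\,\langle Z,\varphi\rangle
=c^{2}\int_{0}^{T}\Big(\int_{s}^{T}e^{b(t-s)}\varphi(t)\,dt\Big)^{2}ds>0
\qquad\text{for }\varphi\neq0.
\]
Hence $\E[V^{-\alpha}]<\infty$ for $0<\alpha<n/2$, and $n$ is arbitrary.

In particular $V>0$ almost surely, and $R$ has the density
$g(w)=\E[(2\pi V)^{-1/2}e^{-(w-M)^{2}/(2V)}]$. Since
$vw-(w-M)^{2}/(2V)\leq vM+v^{2}V/2$ for all $w$,
\[
e^{vw}g(w)\leq\E\big[V^{-1/2}e^{vM+v^{2}V/2}\big]=\E\big[V^{-1/2}e^{vR}\big].
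\]
For $0\leq v<u$ this is finite, by H\"{o}lder's inequality and lemma
\ref{LemMoment}.
\end{proof}

\begin{proof}[Proof of theorem \ref{ThmMain}]
By lemmas \ref{LemSplit} and \ref{LemDensity}, proposition \ref{PropTail} applies
to $Y_{T}=G^{2}+R$. If $m=0$, then (\ref{cosh}) is (\ref{expansion}) with
$c_{0}=\kappa\,\E[e^{pR}]$. If $m\neq0$, then
$\cosh(m\sqrt y)=\frac12e^{|m|\sqrt y}(1+O(y^{-1/2}))$, and we obtain
(\ref{expansion}) with $c_{0}=\frac12\kappa\,\E[e^{pR}]$.
\end{proof}

\section{Computational aspects\label{SecComp}}

To compare the constants with those of \cite[Sec.~5.2]{DFJV2}, we restrict to the
range considered there: $a,\sigma_{0}\geq0$, $b\leq0$ and $-1<\rho\leq0$. Put
$r:=\chi_{p}T$.

\begin{itemize}
\item \textbf{Computing $c_{1}$.} In this range $\tilde b_{p}\leq0$ for every
$p>0$. By (\ref{zq}), $q_{T}/q_{0}$ is then positive whenever
$\chi_{p}^{2}<\pi^{2}/(4T^{2})$. Thus $c_{1}$ is the smallest positive $p$ for
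which
\[
r\cot r=(b+\rho cp)T,\qquad (r/T)^{2}=c^{2}p(p-1)-(b+\rho cp)^{2}
\]
hold with some $r>0$, and for this $p$ we have $r\in[\pi/2,\pi)$. This is the
constant $p_{1}^{+}$ of \cite{DFJV2}.

\item \textbf{Computing $c_{2}$.} Substituting $c^{2}q=\dot z-\tilde b_{p}z$ in
(\ref{norm2}) gives
\[
\Big(p-\frac12-\frac{\rho\tilde b_{p}}{c}\Big)\int_{0}^{T}z^{2}dt
+\frac{\rho}{2c}\,z_{T}^{2}=1.
\]
With $z$ from (\ref{zq}), this becomes
\[
q_{0}=\frac{2}{c}\sqrt{\frac{2\chi_{p}^{3}}
{\big(c^{2}(2p-1)-2\rho c\tilde b_{p}\big)(2r-\sin2r)+2\rho c\chi_{p}(1-\cos2r)}}\,,
\]
which is the constant $q_{0,1}^{+}$ of \cite{DFJV2}. Since
$\tilde b_{p}=\chi_{p}\cot r$, we have $q_{t}=q_{0}\sin(\chi_{p}(T-t))/\sin r$.
Integrating, we see that $m\geq0$ and, as in \cite{DFJV2},
\[
c_{2}=q_{0}\Big\{\sigma_{0}+a\,\frac{\tan(\chi_{p}T/2)}{\chi_{p}}\Big\}.
\]

\item \textbf{Some information on $c_{0}$.} This constant is not identified in
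\cite{DFJV2}. For $0<v<p$, independence gives
$\E[e^{vY_{T}}]=\E[e^{vG^{2}}]\,\E[e^{vR}]$. Evaluating the Gaussian factor and
letting $v\uparrow p$, we obtain
\[
\kappa\,\E[e^{pR}]=\lim_{v\uparrow p}\sqrt{\frac{p-v}{\pi}}\,
\exp\Big(-\frac{m^{2}}{4(p-v)}\Big)\,\E[e^{vY_{T}}].
\]
The limit equals $2c_{0}$ if $m\neq0$, and $c_{0}$ if $m=0$. The transform of
$Y_{T}$ on the right is known in closed form \cite{SZ}.
\end{itemize}

\end{document}
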